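\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thmmain}{Theorem}
\renewcommand{\thethmmain}{\Alph{thmmain}}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\GHZ}{\mathrm{GHZ}}
\newcommand{\ls}{\operatorname{\mathbf{LS}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\op}[2]{|#1\rangle\langle #2|}

\title[Local measurement settings for GHZ and W states]{The GHZ and W fidelities need exactly\\ $N+1$ and $2N-1$ local measurement settings}
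\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how many local measurement settings are needed to measure the fidelity with the $N$-qubit GHZ state and with the $N$-qubit W state. The answers are $N+1$ and $2N-1$, so the decompositions found by G\"uhne, Lu, Gao, and Pan in 2007 are optimal for every $N$. This had been proved for $N\le 3$. The lower bound $N+1$ holds for every pure state without an unentangled qubit. For the Dicke state with two excitations the answer is $3N-5$, and for the remaining Dicke states we find it within a factor of two.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $\sigma_x,\sigma_y,\sigma_z$ be the Pauli matrices, and put $\sigma_v=v_x\sigma_x+v_y\sigma_y+v_z\sigma_z$ for $v\in\R^3$. A \emph{local measurement setting} on $N$ qubits, or simply a \emph{setting}, is a tuple $\bv=(v_1,\dots,v_N)$ of nonzero vectors in $\R^3$. It describes the experiment in which $\sigma_{v_j}$ is measured on the $j$-th qubit for all $j$. The outcome distribution gives the expectation of every operator in the complex vector space
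\[
\cD(\bv)=\langle I,\sigma_{v_1}\rangle\otimes\cdots\otimes\langle I,\sigma_{v_N}\rangle .
\]
We say that settings $\bv^1,\dots,\bv^r$ \emph{measure} an operator $X$ on $(\C^2)^{\otimes N}$ if
\[
X\in\cD(\bv^1)+\cdots+\cD(\bv^r).
\]
For a nonzero vector $\psi\in(\C^2)^{\otimes N}$, let $\ls(\psi)$ be the least number of settings that measure $\op{\psi}{\psi}$. The directions are arbitrary, and they may vary from qubit to qubit within a setting.

Thus $\ls(\psi)$ is the least number of settings whose statistics determine the fidelity with $\psi$ of an arbitrary unknown mixed state. It is also the cost of the standard entanglement witnesses $cI-\op{\psi}{\psi}$, and minimizing it is a basic problem in the design of entanglement experiments; see the survey \cite{GT09}. Schemes that only bound the fidelity, such as \cite{TG05}, solve a different problem and are not considered here.

The examples of main interest are the \emph{GHZ state} and the \emph{Dicke states}
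\[
\GHZ_N=\ket{0}^{\otimes N}+\ket{1}^{\otimes N},\qquad
D_{N,k}=\sum_{\substack{x\in\{0,1\}^N\\ x_1+\cdots+x_N=k}}\ket{x},
\]
where $N\ge2$ and we omit the normalization. The state $W_N=D_{N,1}$ is the \emph{W state}. Exchanging $\ket0$ and $\ket1$ replaces $k$ by $N-k$, so we always assume $1\le k\le N/2$.

The known upper bounds come from explicit decompositions. In 2007, G\"uhne, Lu, Gao, and Pan \cite{GLGP07} used the identity
\begin{equation}\label{eq:ghz}
\op01^{\otimes N}+\op10^{\otimes N}=\frac1N\sum_{l=0}^{N-1}(-1)^l\Big(\cos\frac{l\pi}{N}\,\sigma_x+\sin\frac{l\pi}{N}\,\sigma_y\Big)^{\otimes N}
\end{equation}
and a related one for the W state to show
\[
\ls(\GHZ_N)\le N+1\quad\text{and}\quad\ls(W_N)\le 2N-1 .
\]
In 2009, T\'oth et al.\ \cite{TWK09} obtained
\[
\ls(D_{4,2})\le 9\quad\text{and}\quad \ls(D_{6,3})\le 21,
\]
and in 2010, T\'oth et al.\ \cite{TWG10} showed that $\binom{N+2}{2}$ settings measure all permutation invariant operators.

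Lower bounds are harder to obtain, since the problem is a simultaneous version of real tensor rank. In 2002, G\"uhne et al.\ \cite{GHB02} proved that $\ls(\psi)=3$ for every entangled two-qubit vector $\psi$. In 2003, G\"uhne and Hyllus \cite{GH03} proved
\[
\ls(\GHZ_3)=4\quad\text{and}\quad\ls(W_3)=5 .
\]
The fact that the real part of $(e_1+\ii e_2)^{\otimes N}$ has real rank $N$, which goes back to Bergman \cite{Ber69}, gives $\ls(\GHZ_N)\ge N$. As far as we know, it has remained open for $N\ge4$ whether the two decompositions of \cite{GLGP07} are optimal.

We show that both are. For the GHZ state, this follows from a bound that holds for all pure states. Call the $j$-th qubit of $\psi$ \emph{unentangled} if $\psi$ is the tensor product of a vector on that qubit and a vector on the others.

\begin{thmintro}\label{thm:A}
If $\psi\in(\C^2)^{\otimes N}$ has no unentangled qubit, then $\ls(\psi)\ge N+1$. In particular, $\ls(\GHZ_N)=N+1$ for all $N\ge2$.
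\end{thmintro}

\begin{thmintro}\label{thm:B}
We have $\ls(W_N)=2N-1$ for all $N\ge 2$, and $\ls(D_{N,2})=3N-5$ for all $N\ge4$.
\end{thmintro}

For instance, $D_{4,2}$ needs seven settings rather than nine. For $k\ge3$ we do not obtain the exact value, but Lemma~\ref{lem:lower} and Proposition~\ref{prop:upper} give
\begin{equation}\label{eq:dicke}
(k+1)(N-k+1)-\binom{k+1}{2}\le\ls(D_{N,k})\le(k+1)(N-k+1).
\end{equation}

\section{The apolarity method for measurement settings}\label{sec:apolarity}
The apolarity lemma \cite[Lemma 1.15]{IK99} describes the power sum decompositions of a form through the equations of the points involved. We need its analogue for settings.

Let $V$ be the space of traceless complex $2\times2$ matrices. For $J\subseteq\{1,\dots,N\}$, we regard $f\in V^{\otimes J}$ as an operator on the qubits in $J$, and define its \emph{value} at a setting $\bv$ by
\[
f(\bv)=2^{-|J|}\tr\Big(f\cdot\bigotimes_{j\in J}\sigma_{v_j}\Big).
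\]
We call $f$ an \emph{equation} of $\bv^1,\dots,\bv^r$ if $f(\bv^s)=0$ for all $s$.

\begin{lemma}\label{lem:apolarity}
The following are equivalent.
\begin{enumerate}
\item The settings $\bv^1,\dots,\bv^r$ measure $X$.
\item $\tr((f\otimes g)X)=0$ for every $J$, every equation $f\in V^{\otimes J}$, and every operator $g$ on the qubits outside $J$.
\item $\tr((f\otimes I)X)=0$ for every $J$ and every equation $f\in V^{\otimes J}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $\cD(\bv)$ is spanned by the products $\bigotimes_jA_j$ with $A_j\in\{I,\sigma_{v_j}\}$. The number $\tr(f\cdot\bigotimes_{j\in J}A_j)$ is zero if $A_j=I$ for some $j\in J$, and it is $2^{|J|}f(\bv)$ otherwise. Hence (1) implies (2), which implies (3).

Assume (3), and write $X=\sum_JX_J\otimes I$ with $X_J\in V^{\otimes J}$. Then $\tr(fX_J)=0$ for all equations $f\in V^{\otimes J}$. The trace form is nondegenerate on $V^{\otimes J}$, so $X_J$ is a linear combination of the $r$ operators $\bigotimes_{j\in J}\sigma_{v^s_j}$. This gives (1).
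\end{proof}

We now specialize to $\rho=\op{D_{N,k}}{D_{N,k}}$. Let $p,q$ be variables, and write $[p^aq^b]$ for the extraction of a coefficient. Then
\[
\rho=[p^kq^k]\,\Pi^{\otimes N},\qquad\text{where}\quad \Pi=(\ket0+p\ket1)(\bra0+q\bra1).
\]
The \emph{symbol} of an operator $f$ on $d$ qubits is the polynomial $\widehat f=\tr(f\,\Pi^{\otimes d})$. It has degree at most $d$ in each variable, and
\begin{equation}\label{eq:pairing}
\tr((f\otimes g)\rho)=[p^kq^k]\,\widehat f\,\widehat g .
\end{equation}
We use the basis $w=\op01$, $\bar w=\op10$, $z=\sigma_z$ of $V$. The symbols of these matrices are $p$, $q$, and $1-pq$, and the symbol of $I$ is $1+pq$. Put
\[
B=\C[p,q]/(p^{k+1},q^{k+1}).
\]

\begin{lemma}\label{lem:symbol}
Let $f\in V^{\otimes J}$ be an equation of settings that measure $\rho$. Then
\[
[p^aq^b]\,\widehat f=0\qquad\text{whenever}\quad k-(N-|J|)\le a,b\le k .
\]
In particular, $\widehat f=0$ in $B$ if $|J|\le N-k$.
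\end{lemma}
\begin{proof}
The four matrix units have the symbols $1,p,q,pq$. So every monomial of degree at most $N-|J|$ in each variable is the symbol of an operator $g$ on the qubits outside $J$. Now apply Lemma~\ref{lem:apolarity}(2) and \eqref{eq:pairing}.
\end{proof}

A setting is \emph{uniform} if it has the form $(v,\dots,v)$. Rescaling a direction does not change $\cD(\bv)$, so a collection of uniform settings is a finite set $Z\subset\mathbb{P}^2(\R)$. The values of $w,\bar w,z$ at $v$ are
\[
w=\frac{v_x+\ii v_y}{2},\qquad \bar w=\frac{v_x-\ii v_y}{2},\qquad z=v_z,
\]
and we use $(w,z)\in\C\times\R$ as coordinates of $v$. The point $(0,1)$ is called the \emph{pole}.

On uniform settings, an element $f\in V^{\otimes J}$ restricts to a form $F(w,\bar w,z)$ of degree $|J|$. Every form of this degree arises in this way, and $\widehat f$ equals $\widehat F:=F(p,q,1-pq)$. For a form $F$ of degree $d\le N$, define
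\[
\Lambda_d(F)=[p^kq^k]\,\widehat F\cdot(1+pq)^{N-d}.
\]
On monomials,
\begin{equation}\label{eq:moments}
\Lambda_d(w^a\bar w^bz^{d-a-b})=
\begin{cases}
[x^{k-a}]\,(1-x)^{d-2a}(1+x)^{N-d}&\text{if }a=b\le k,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
By \eqref{eq:pairing}, condition (3) of Lemma~\ref{lem:apolarity} takes the following form.

\begin{lemma}\label{lem:uniform}
A finite set $Z\subset\mathbb{P}^2(\R)$ measures $\rho$ if and only if, for each $0\le d\le N$, the functional $\Lambda_d$ kills all forms of degree $d$ that vanish on $Z$. Equivalently, each $\Lambda_d$ is a linear combination of evaluations at the points of $Z$.
\end{lemma}

We also note that the symbol of $w^a\bar w^bz^{d-a-b}$ is $p^aq^b$ plus terms of higher degree. Therefore, for each $d$,
\begin{equation}\label{eq:independent}
\begin{gathered}
\text{the monomials $w^a\bar w^bz^{d-a-b}$ with $a,b\le k$}\\
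\text{have linearly independent symbols in $B$.}
\end{gathered}
\end{equation}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}
We use a version of the substitution method from algebraic complexity theory (see \cite{BCS97}): we remove one setting at the cost of one qubit. This step does not preserve projectors, so we work with all operators of rank one. The work lies in choosing the step so that no further qubit is lost.

Let $X$ be an operator of rank one on $N$ qubits. The $j$-th qubit is \emph{idle} for $X$ if $X=\op\phi\phi\otimes X'$, where $\phi$ is a vector on that qubit and $X'$ acts on the others. Let $\nu(X)$ be the number of qubits that are not idle.

\begin{lemma}\label{lem:rankone}
If $r$ settings measure an operator $X$ of rank one, then $r\ge\nu(X)+1$.
\end{lemma}
\begin{proof}
We use induction on $N$. For $N=0$, the operator $X$ is a nonzero scalar, so $r\ge1$. Let $N\ge1$, and let $\bv^1,\dots,\bv^r$ be the settings. A linear functional applied to the $j$-th tensor factor maps $\cD(\bv)$ into the space of the setting obtained from $\bv$ by deleting $v_j$. In particular, an idle qubit can be traced out without changing $\nu$. So we may assume that $X=\op ab$ has no idle qubit.

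For $u=(u_0,u_1)\in\C^2$, put $u^\perp=(-\bar u_1,\bar u_0)$ and
\[
C_{j,u}X=\bra{u}_j\,X\,\ket{u^\perp}_j .
\]
This is an operator of rank at most one on the qubits other than $j$. Call $(j,u)$ a \emph{move} if $u$ is a unit eigenvector of some $\sigma_{v_j^s}$ and $C_{j,u}X\ne0$. For a move, let $E(j,u)$ be the set of idle qubits of $C_{j,u}X$.

Moves exist. Indeed, if $C_{j,u}X$ and $C_{j,u^\perp}X$ both vanish, then $X$ is block diagonal for the basis $u,u^\perp$ of the $j$-th qubit. Having rank one, it has only one nonzero block, so $j$ is idle.

If $u$ is an eigenvector of $\sigma_{v_j^s}$, then $C_{j,u}$ kills $\cD(\bv^s)$. Hence $C_{j,u}X$ is measured by $r-1$ settings for each move. If $E(j,u)=\varnothing$ for some move, induction gives $r-1\ge N$ and we are done.

Choose a move $(j,u)$ with $|E(j,u)|$ minimal, and suppose that there is some $i\in E(j,u)$. Write
\begin{equation}\label{eq:idle}
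C_{j,u}X=\op\phi\phi\otimes Y,
\end{equation}
with $\phi$ on the $i$-th qubit. We derive a contradiction in four steps. For $t\in\C^2$, put $a(t)=\bra t_i\,a$ and $b(t)=\bra t_i\,b$, so that
\[
C_{i,t}X=\op{a(t)}{b(t^\perp)} .
\]

\medskip\noindent\textbf{Step 1.} \emph{The vectors $v_i^1,\dots,v_i^r$ span $\R^3$.}
Otherwise, let $n\in\R^3$ be a unit vector orthogonal to all of them. The functional $\tr(\sigma_n\,\cdot\,)$ on the $i$-th factor kills every $\cD(\bv^s)$, so it kills $X$. For an orthonormal eigenbasis $e_0,e_1$ of $\sigma_n$, this says
\[
\op{a(e_0)}{b(e_0)}=\op{a(e_1)}{b(e_1)}.
\]
If both sides are nonzero, then $a(e_0),a(e_1)$ are proportional, and so are $b(e_0),b(e_1)$. If both sides vanish, then one vector in each of these two pairs is zero, because $a,b\ne0$. In either case $X=X_i\otimes X'$ for an operator $X_i$ on the $i$-th qubit. By \eqref{eq:idle}, $X_i$ is a multiple of $\op\phi\phi$. So $i$ is idle for $X$, which we have excluded.

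\medskip\noindent\textbf{Step 2.} \emph{There are four pairwise nonproportional vectors $t$ such that $(i,t)$ is a move and $j\in E(i,t)$.}
By Step 1, there are nonproportional $v,v'$ among the $v_i^s$ such that $\phi$ is an eigenvector of neither $\sigma_v$ nor $\sigma_{v'}$. Let $t$ run through orthonormal eigenbases of these two matrices. Then
\[
C_{j,u}C_{i,t}X=C_{i,t}C_{j,u}X=\langle t|\phi\rangle\langle\phi|t^\perp\rangle\,Y\ne0 .
\]
Thus $(i,t)$ is a move. Moreover, every qubit other than $j$ that is idle for $C_{i,t}X$ is idle for $Y$, so
\[
E(i,t)\setminus\{j\}\subseteq E(j,u)\setminus\{i\}.
\]
The minimality of $|E(j,u)|$ forces $j\in E(i,t)$.

\medskip\noindent\textbf{Step 3.} \emph{We have $X=\op\alpha\beta\otimes X''$, where $\alpha,\beta$ are vectors on the qubits $i$ and $j$.}
View $a(t)$ as a matrix whose rows are indexed by the $j$-th qubit and whose columns are indexed by the qubits other than $i,j$. For each of the four vectors $t$ of Step 2, the matrices $a(t)$ and $b(t^\perp)$ have rank one and have the same factor $\phi_t$ on the $j$-th qubit. The $2\times2$ minors of $a(t)$ are quadratic forms in $\bar t$ with four distinct projective zeros, so they vanish identically. Hence the $a(t)$, for $t\in\C^2$, form a linear space of matrices of rank at most one. All members of such a space share their left factor, or all share their right factor.

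Suppose that they share the factor $\phi'$ on the $j$-th qubit. Then the four $\phi_t$ are proportional to $\phi'$. As the four vectors $t^\perp$ span $\C^2$, the vector $b$ also has the factor $\phi'$ on the $j$-th qubit, and $j$ is idle for $X$. This is excluded, so the $a(t)$ share the other factor, that is, $a=\alpha\otimes a''$. The same argument applies to $b$.

\medskip\noindent\textbf{Step 4.} \emph{The $j$-th qubit is idle for $X$.}
The operator $X''$ has no idle qubit, so $E(i,t)\subseteq\{j\}$ for every move $(i,t)$. By minimality, equality holds. Therefore the vectors $\alpha(t)=\bra t_i\,\alpha$ and $\beta(t)=\bra t_i\,\beta$ in $\C^2$ satisfy
\[
\det\big(\alpha(t),\beta(t^\perp)\big)=0
\]
for every unit eigenvector $t$ of every $\sigma_{v_i^s}$. (If $(i,t)$ is not a move, one of the two columns is zero.)

The expression $\det(\alpha(t),\beta(t'^\perp))$ is antilinear in $t$ and linear in $t'$. So it equals $\bra tM\ket{t'}$ for a $2\times2$ matrix $M$. We have shown that $\tr(M\op tt)=0$ for all the spectral projectors $\op tt$ of the $\sigma_{v_i^s}$. By Step 1, these projectors span all $2\times2$ matrices, and so $M=0$. Thus $\alpha(t)$ and $\beta(t')$ are linearly dependent for all $t,t'$. Since $\alpha,\beta\ne0$, all these vectors lie on one line. Hence $j$ is idle for $X$, which is the desired contradiction.
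\end{proof}

\begin{thmmain}
If $\psi\in(\C^2)^{\otimes N}$ has no unentangled qubit, then $\ls(\psi)\ge N+1$. In particular, $\ls(\GHZ_N)=N+1$ for all $N\ge2$.
\end{thmmain}
\begin{proof}
A qubit is idle for $\op\psi\psi$ exactly when it is unentangled, so Lemma~\ref{lem:rankone} gives the lower bound. For $\GHZ_N$, the two off-diagonal terms of the projector are measured by the $N$ settings in \eqref{eq:ghz}. The two diagonal terms are measured by the uniform setting at the pole.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}
We first bound the number of settings by following the growth of their Hilbert function. This approach was used for Waring ranks of monomials by Ranestad and Schreyer \cite{RS11} and by Carlini, Catalisano, and Geramita \cite{CCG12}. A multigraded version, for decompositions that need not be symmetric, appears in \cite{Mon26}. Our growth step rests on the same fact as the rank formula for matrix pencils \cite{Jaj79}: each nontrivial Jordan block costs one extra term.

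\begin{lemma}\label{lem:lower}
Suppose that $\bv^1,\dots,\bv^r$ measure $\rho=\op{D_{N,k}}{D_{N,k}}$. Let $U_d\subseteq\C^r$ be the image of $V^{\otimes\{1,\dots,d\}}$ under $f\mapsto(f(\bv^1),\dots,f(\bv^r))$. Then
\[
\dim U_k\ge\binom{k+2}{2}\qquad\text{and}\qquad\dim U_{d+1}\ge\dim U_d+k+1
\]
for $k\le d<N-k$. Consequently,
\[
r\ge\binom{k+2}{2}+(k+1)(N-2k)=(k+1)(N-k+1)-\binom{k+1}2 .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:symbol}, for $d\le N-k$ the symbol induces a linear map $\pi_d\colon U_d\to B$. The bound on $\dim U_k$ follows from \eqref{eq:independent}.

Let $k\le d<N-k$ and $U=U_d$. The values of $w$ and $z$ at a nonzero real vector are not both zero. So we can choose $c\in\C$ such that $\ell=z+cw$ is nonzero at all the $v^s_{d+1}$. Its symbol $\widehat\ell=1-pq+cp$ is a unit of $B$. Let $M$ be the diagonal $r\times r$ matrix with entries $w(v^s_{d+1})/\ell(v^s_{d+1})$, and put
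\[
U'=\{u\in U\mid Mu\in U\},\qquad K=U\cap\ker M\subseteq U'.
\]
Coordinatewise multiplication by the values of $\ell$ embeds $U+MU$ into $U_{d+1}$. Hence
\[
\dim U_{d+1}-\dim U\ge\dim\big((U+MU)/U\big)=\dim U-\dim U'.
\]
Since $M$ is diagonal, its image meets its kernel trivially. So the subspace $MU'+K$ of $U$ has dimension $(\dim U'-\dim K)+\dim K=\dim U'$. It remains to show that this subspace has codimension at least $k+1$ in $U$.

Let $u\in U'$, and let $f,f'\in V^{\otimes\{1,\dots,d\}}$ represent $u$ and $Mu$. Then $f\otimes w-f'\otimes\ell$ is an equation on $d+1\le N-k$ qubits. Lemma~\ref{lem:symbol} gives
\[
p\,\pi_d(u)=\widehat\ell\,\pi_d(Mu)\quad\text{in }B.
\]
It follows that $\pi_d(MU')\subseteq pB$. For $u\in K$ it also follows that $p\,\pi_d(u)=0$, so $\pi_d(K)\subseteq p^kB\subseteq pB$. Thus $\pi_d$ induces a map
\[
U/(MU'+K)\longrightarrow B/pB=\C[q]/(q^{k+1}).
\]
This map is surjective, because $\bar w^{\otimes b}\otimes z^{\otimes(d-b)}$ is sent to $q^b$ for $0\le b\le k$. This proves the growth inequality. The last claim follows from $r\ge\dim U_{N-k}$.
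\end{proof}

For $k=1$, the lemma gives the sharp bound $2N-1$. For $k=2$, it gives $3N-6$, which is one less than we need. We exclude equality by using that the directions are real.

\begin{thmmain}
We have $\ls(W_N)=2N-1$ for all $N\ge 2$, and $\ls(D_{N,2})=3N-5$ for all $N\ge4$.
\end{thmmain}
\begin{proof}
We begin with the upper bounds. The one for $k=1$ is due to \cite{GLGP07}, but one construction covers both cases. Let $k\in\{1,2\}$, $n=N-k$, and $\omega=e^{2\pi\ii/3}$. Put
\[
(\zeta_0,\dots,\zeta_k)=\begin{cases}(1,\ii)&\text{if }k=1,\\(1,\omega,\omega^2)&\text{if }k=2.\end{cases}
\]
Choose distinct real numbers $t_1,\dots,t_n$ such that the polynomial
\[
\prod_{j=1}^n(t-t_j)=t^n+g_1t^{n-1}+\cdots+g_n
\]
satisfies $g_1=0$ if $k=1$, and $g_2=N-2$ if $k=2$. For $k=2$, this is achieved by rescaling any $n\ge2$ distinct positive numbers. Let $Z$ consist of the pole and the points $(w,z)=(\zeta_l,t_j)$. It has $(k+1)n+1$ points, which is $2N-1$ or $3N-5$. We check the condition of Lemma~\ref{lem:uniform}.

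Fix $d\le N$. For $k\le e\le d$, put $m_e=\Lambda_d((w\bar w)^{e/2}z^{d-e})$ if $e$ is even, and $m_e=0$ if $e$ is odd. Consider the linear system
\[
\sum_{j=1}^nc_jt_j^{d-e}=m_e\qquad(k\le e\le d).
\]
For $d<N$, it is a Vandermonde system with at most $n$ equations, so it is solvable. For $d=N$, it has $n+1$ equations, and it is solvable exactly when
\[
m_k+g_1m_{k+1}+\cdots+g_nm_N=0 .
\]
By \eqref{eq:moments}, the left side is $g_1$ if $k=1$, and $g_2-(N-2)$ if $k=2$. So a solution $(c_j)$ exists in all cases.

Now consider the functional on forms of degree $d$ given by
\[
\Lambda'(F)=\frac1{k+1}\sum_{l=0}^k\sum_{j=1}^nc_jF(\zeta_l,\bar\zeta_l,t_j).
\]
For $a+b\ge k$, it sends $w^a\bar w^bz^{d-a-b}$ to $m_{a+b}\cdot\frac1{k+1}\sum_l\zeta_l^{a-b}$. This agrees with $\Lambda_d$ if $a=b$. If $a\ne b$, it is zero, and so it again agrees with $\Lambda_d$. Indeed, $m_{a+b}\ne0$ forces $a-b$ to be even with $0<|a-b|\le2k$, and the $\zeta_l^2$ are the $(k+1)$-th roots of unity. For $k=2$ and $a+b=1$, both functionals vanish, since $\sum_l\zeta_l=0$. Thus $\Lambda_d-\Lambda'$ kills every monomial except possibly $z^d$, so it is a multiple of the evaluation at the pole. This proves both upper bounds.

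Together with Lemma~\ref{lem:lower}, this gives $\ls(W_N)=2N-1$ and $\ls(D_{N,2})\in\{3N-6,3N-5\}$. From now on let $k=2$, and suppose that $r=3N-6$ settings measure $\rho$. Then all the inequalities in Lemma~\ref{lem:lower} are equalities. In particular $\dim U_2=6$, and $\dim U_3=9$ if $N\ge5$.

The equations on the first two qubits therefore form a space of dimension $9-6=3$. By Lemma~\ref{lem:symbol}, this space lies in the kernel of the symbol map $V\otimes V\to B$. By \eqref{eq:independent}, that kernel is the three-dimensional space $\bigwedge^2V$. Hence all elements of $\bigwedge^2V$ are equations, which means that $v_1^s$ and $v_2^s$ are proportional for every $s$. As $\rho$ is permutation invariant, the same holds for every pair of qubits. So we may take the settings to be uniform. They form a set $Z\subset\mathbb{P}^2(\R)$ with $6\le|Z|\le3N-6$.

\medskip\noindent\textbf{Case $N=4$.}
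We use the inverse of the middle catalecticant, a tool for real ranks that is discussed in \cite{MMSV17}. Here $Z$ consists of six points $(w_s,z_s)$. Let $A$ be the $6\times6$ matrix whose $s$-th row lists the values at $(w_s,z_s)$ of
\[
w^2,\quad\bar w^2,\quad wz,\quad\bar wz,\quad w\bar w,\quad z^2 .
\]
By \eqref{eq:moments}, the bilinear form $(F,F')\mapsto\Lambda_4(FF')$ has the matrix
\[
\Gamma=\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus\begin{pmatrix}0&-2\\-2&0\end{pmatrix}\oplus\begin{pmatrix}1&-2\\-2&6\end{pmatrix}
\]
in this basis. By Lemma~\ref{lem:uniform}, $\Lambda_4$ is a combination of the six evaluations, with coefficients $c_s\in\C$. So $\Gamma=A^{\mathrm T}CA$ with $C=\operatorname{diag}(c_1,\dots,c_6)$. Since $\Gamma$ is invertible, so are $A$ and $C$, and $C^{-1}=A\Gamma^{-1}A^{\mathrm T}$. The diagonal entries of this identity are
\[
c_s^{-1}=5|w_s|^4+|w_s|^2z_s^2+\tfrac12z_s^4>0 .
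\]
This contradicts $\sum_sc_s|w_s|^2z_s^2=\Lambda_4(w\bar wz^2)=-2$.

\medskip\noindent\textbf{Case $N\ge5$.}
Since $\dim U_3=9$, a nonzero cubic form vanishes on $Z$. Its symbol is zero in $B$ by Lemma~\ref{lem:symbol}, so it is a combination of $w^3$ and $\bar w^3$ by \eqref{eq:independent}. A simultaneous rotation of all qubits about the $z$-axis fixes $\rho$. We may therefore assume that $w$ is real and nonzero at some point of $Z$. Then the cubic is a multiple of $w^3-\bar w^3$, and $Z$ lies on the three lines $w\in\R\omega^l$ for $l=0,1,2$. The points of $Z$ other than the pole are thus
\[
(\omega^l,t),\qquad t\in T_l,\quad l=0,1,2,
\]
for some finite sets $T_l\subset\R$.

Put $y_l=\omega^{-l}w$ and $\bar y_l=\omega^l\bar w$. For a polynomial $R(t)$ of degree at most $e$, define a form of degree $e+2$ by
\[
F_{l,e}[R]=\tfrac13\,(y_l^2+y_l\bar y_l+\bar y_l^2)\;y_l^e\,R(z/y_l).
\]
It takes the value $R(t)$ at $(\omega^l,t)$. It vanishes on the other two lines, and in particular at the pole. Its symbol satisfies
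\begin{equation}\label{eq:pq}
[pq]\,\widehat{F_{l,e}[R]}=\tfrac13\,[t^e]\,R .
\end{equation}
On the other hand, Lemma~\ref{lem:symbol} shows that
\begin{equation}\label{eq:test}
[pq]\,\widehat F=0\quad\text{for every form $F$ of degree $N-1$ vanishing on $Z$.}
\end{equation}

If $|T_l|\le N-3$, choose a monic $R$ of degree $N-3$ vanishing on $T_l$. Then $F_{l,N-3}[R]$ vanishes on $Z$, and \eqref{eq:pq} contradicts \eqref{eq:test}. Hence $|T_l|\ge N-2$ for all $l$. Since $|Z|\le3N-6$, each $T_l$ has exactly $N-2$ elements, and the pole is not in $Z$. Write
\[
h_l(t)=\prod_{\tau\in T_l}(t-\tau)=t^{N-2}+a_lt^{N-3}+b_lt^{N-4}+\cdots,\qquad a_l,b_l\in\R .
\]
The form $F_{l,N-2}[h_l]$ has degree $N$ and vanishes on $Z$. The coefficient of $p^2q^2$ in its symbol is $\frac13(b_l-(N-2))$, so Lemma~\ref{lem:symbol} gives $b_l=N-2$.

Finally, the polynomial $R_l=(t-a_l)h_l(t)-t^{N-1}$ has degree at most $N-3$, and $[t^{N-3}]R_l=b_l-a_l^2$. Consider the form
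\[
F=z^{N-1}+\sum_{l=0}^2F_{l,N-3}[R_l].
\]
Its value at $(\omega^l,t)$ is $(t-a_l)h_l(t)$, so it vanishes on $Z$. By \eqref{eq:pq},
\[
[pq]\,\widehat F=-(N-1)+\frac13\sum_{l=0}^2(b_l-a_l^2)=-1-\frac{a_0^2+a_1^2+a_2^2}{3}<0 .
\]
This contradicts \eqref{eq:test}.

\medskip
Both cases are impossible, and therefore $\ls(D_{N,2})=3N-5$.
\end{proof}

\section{On upper bounds for $\ls(D_{N,k})$}\label{sec:upper}
The general bound $\binom{N+2}{2}$ of \cite{TWG10} does not depend on $k$. We improve it for Dicke states by taking as directions the intersection points of two real plane curves.

\begin{proposition}\label{prop:upper}
For $1\le k\le N/2$, we have $\ls(D_{N,k})\le(k+1)(N-k+1)$.
\end{proposition}
\begin{proof}
Put $m=N-k+1$, so that $m\ge k+1$. Define forms $L_j$ of degree $j$ by
\[
L_0=2,\qquad L_1=z,\qquad L_{j+1}=zL_j+w\bar wL_{j-1}.
\]
By induction, $\widehat{L_j}=1+(-pq)^j$. Put $P_0=1$, and $P_j=L_j$ for $j\ge1$. Each $P_j$ is a real polynomial in $z$ and $w\bar w$ that reduces to $z^j$ when $w\bar w=0$. For $0\le c\le m$, the symbols of $w^cP_{m-c}$ and $\bar w^cP_{m-c}$ are equal in $B$ to $p^c$ and $q^c$, because $p^m=q^m=0$ in $B$. For $\varepsilon>0$, consider the real forms
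\[
G=w^{k+1}+\bar w^{k+1},\qquad H_\varepsilon=\sum_{c=0}^m\binom mc\varepsilon^{-c}(w^c+\bar w^c)P_{m-c}.
\]

The curve $G=0$ consists of $k+1$ distinct real lines through the pole, and it is preserved by the substitution $w\mapsto\varepsilon w$. As $\varepsilon\to0$,
\[
H_\varepsilon(\varepsilon w,\varepsilon\bar w,z)\longrightarrow H=(z+w)^m+(z+\bar w)^m .
\]
The curve $H=0$ consists of $m$ distinct real lines through the point $(w,z)=(-1,1)$. This point is not on $G=0$, and the pole is not on $H=0$. So the restriction of $H$ to each line of $G=0$ has $m$ simple real zeros, all different from the pole. This property persists under small real perturbations of $H$. Hence, for small $\varepsilon$, the complex curves $G=0$ and $H_\varepsilon=0$ meet transversally in a set $Z$ of $(k+1)m$ real points.

Let $F$ be a form of degree $d\le N$ that vanishes on $Z$. By Max Noether's theorem \cite[\S5.5]{Ful69}, a form vanishing on the transversal intersection of two plane curves lies in the ideal generated by their equations. So $F=AG+A'H_\varepsilon$ for forms $A,A'$ of the appropriate degrees. We have $\Lambda_d(AG)=0$, since $\widehat G=0$ in $B$.

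The polynomial $\widehat{A'}\cdot(1+pq)^{N-d}$ has degree at most $N-m=k-1$ in each of $p$ and $q$. Its product with a power of $p$ alone, or with a power of $q$ alone, therefore does not contain $p^kq^k$. In $B$, the symbol of $H_\varepsilon$ is a combination of such powers. Hence $\Lambda_d(A'H_\varepsilon)=0$. Thus $\Lambda_d(F)=0$, and $Z$ measures $\rho$ by Lemma~\ref{lem:uniform}.
\end{proof}

This completes the proof of \eqref{eq:dicke}. The ratio of the two bounds there is always less than two, and their difference does not depend on $N$. In the first case not covered by Theorem~\ref{thm:B}, they give
\[
10\le\ls(D_{6,3})\le16,
\]
which improves the upper bound $21$ of \cite{TWK09}. The two values in Theorem~\ref{thm:B} fit a single formula, and we do not know whether it persists.

\begin{question}
Is $\ls(D_{6,3})=13$? For which $3\le k\le N/2$ is $\ls(D_{N,k})$ equal to $(k+1)(N-k)+1$?
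\end{question}

\end{document}
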